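\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp Exponential Inequalities and Large Deviations\\ for Block Functionals of Mixing Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X_i)$ be a sequence with mixing coefficients of order $e^{-\psi(k)}$, where $\psi$ is nondecreasing and grows at least linearly, and put $\Lambda_n=1+\sum_{k\le n}1/\psi(k)$. We cut $X_1,\dots,X_n$ into blocks and bound exponential moments of sums of block functionals by the corresponding moments for independent blocks, without an additive coupling error. For geometric $\alpha$-mixing this gives Bernstein's inequality with one factor $\log n$ in place of $\log^2n$. For geometric $\beta$-mixing it gives Talagrand's inequality and the matrix Bernstein inequality in the same form. Conversely, we construct a stationary sequence of fair bits with $\beta(k)\le e^{-\psi(k)}$ and $P\{X_1=\dots=X_n=1\}\ge\exp(-Cn/\Lambda_n)$. Hence the logarithm cannot be removed, even for deviations of order $n$. It follows that a mixing rate guarantees the large deviation principle with a nondegenerate rate function if and only if $\sum_k1/\psi(k)<\infty$, and that the zone of moderate deviations ends at $n/\Lambda_n$.
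\end{abstract}

\section{Introduction}

Much of the statistical theory for dependent data rests on bounds for very small probabilities. For instance, an estimator of the covariance matrix of thousands of time series is usually analysed entry by entry, after which millions of error probabilities are added. How small these can be made decides how many series can be handled with a given number of observations.

In risk analysis the small probabilities are themselves of interest. A drought does its damage as a long unbroken run of dry days. If the weather forgets its past exponentially fast, must the probability of such a run decay exponentially in its length? For Markov models it must. We will see that in general it need not.

This paper determines the best exponential bounds which follow from a geometric or faster rate of $\alpha$- or $\beta$-mixing. The results include optimal forms of Bernstein's and Talagrand's inequalities, the exact mixing condition for a nondegenerate large deviation principle, and the extent of the zone of moderate deviations.

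More specifically, let $S_n$ be the sum of $n$ centered variables which are bounded by $M$ and geometrically $\alpha$-mixing. The standard bounds are those of Merlev\`ede, Peligrad and Rio (2009),
\begin{align}
P\{|S_n|\ge x\}&\le\exp\Big(-\frac{cx^2}{nM^2+xM\log n\,\log\log n}\Big),\label{mpr1}\\
P\{|S_n|\ge x\}&\le\exp\Big(-\frac{cx^2}{nv^2+M^2+xM\log^2n}\Big),\label{mpr2}
\end{align}
where $v^2=\sup_i\big(\Var X_i+2\sum_{j>i}|\Cov(X_i,X_j)|\big)$. Banna, Merlev\`ede and Youssef (2016) extended \eqref{mpr2} to $\beta$-mixing matrices, again with $\log^2n$. More is known for geometrically ergodic Markov chains. There regeneration gives a single logarithm, which is needed in bounds that involve the true variance (Adamczak, 2008), and \eqref{mpr1} holds for the stationary chain with no logarithm at all (Dedecker and Gou\"ezel, 2015). To our knowledge it has remained open whether one logarithm suffices in \eqref{mpr2}, and whether any is needed in \eqref{mpr1}. We show that the correct factor is $\log n$ in both.

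There is a similar gap in large deviation theory. Bryc and Dembo (1996) proved the large deviation principle for stationary sequences with $\alpha(k)\le\exp(-k(\log k)^{1+\delta})$, $\delta>0$, and showed that it can fail at geometric rates. We prove it whenever $\sum_k1/|\log\alpha(k)|<\infty$. For every rate at which this series diverges, we show that even exponential convergence in the law of large numbers can fail. This is in contrast to $\varphi$-mixing, for which exponential convergence holds at any rate (Schonmann, 1989).

Our approach resembles the method of Drees and Rootz\'en (2010). They regard a whole block as one observation, delete short stretches between blocks, and use $\beta$-mixing to pass to independent blocks, to which empirical process theory applies. The passage costs an additive error in total variation. This is harmless for weak convergence but too large for exponential bounds. We instead carry it out at all dyadic scales, in such a way that each step costs a factor close to one. Cantor-like systems of blocks were introduced for this purpose by Merlev\`ede et al.\ (2009), whose extra logarithms arise when the deleted stretches are treated by iteration. We avoid the iteration by translating the system at random and using convexity, a device which goes back to Hoeffding (1963) and Janson (2004).

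The lower bound turns the same idea around. We build a process from long clusters of ones which leave no trace once a short stretch of the cluster is deleted. The clusters carry signed weights. Related constructions are the one-dependent processes of Aaronson et al.\ (1989) and Shearer (1985) and the parity constructions of Bradley and Pruss (2009). Our positivity argument is modelled on the one for the Lov\'asz local lemma; see Scott and Sokal (2005).

Section 2 states the comparison theorem and the matching lower bound. Section 3 derives exponential inequalities, and Section 4 treats large and moderate deviations. All proofs are collected in Section 5.

\section{Exponential bounds for general block functionals}

This section introduces the notation and the assumptions. Subsection 2.1 then gives the upper bound, and Subsection 2.2 shows that it is optimal.

Let $(X_i)_{i\in\mathbb Z}$ take values in a measurable space. Stationarity is assumed only where stated. The coefficient $\alpha(k)$ is the supremum of $|P(D\cap D')-P(D)P(D')|$ over all $l$, all $D\in\sigma(X_i:i\le l)$ and all $D'\in\sigma(X_i:i\ge l+k)$. The coefficient $\beta(k)$ is the supremum over $l$ of the total variation distance between the joint law of $(X_i)_{i\le l}$ and $(X_i)_{i\ge l+k}$ and the product of their laws. Here the distance is the largest difference between the probabilities of an event, so that $\alpha(k)\le\beta(k)$. Our basic assumptions are the following, with constants $\gamma>0$ and $A\ge1$.

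\medskip\noindent
{\bf (B1)}\quad $\psi:\mathbb N\to(0,\infty)$ is nondecreasing and $\psi(k)\ge\gamma k$ for all $k$.

\smallskip\noindent
{\bf (B2)}\quad $\alpha(k)\le Ae^{-\psi(k)}$ for all $k$.

\medskip\noindent
For vector-valued functionals we use the stronger assumption

\medskip\noindent
{\bf (B2')}\quad $\beta(k)\le Ae^{-\psi(k)}$ for all $k$.

\medskip\noindent
All results are governed by the sequence
\[
\Lambda_n:=1+\sum_{k=1}^n\frac1{\psi(k)}.
\]
It is of order $\log n$ for $\psi(k)=\gamma k$, of order $\log\log n$ for $\psi(k)=k\log(k+1)$, and bounded for the rates of Bryc and Dembo. Positive constants $c$ and $C$ may change from line to line.

\subsection{Comparison with independent blocks}

Fix a block length $r$ and let
\[
Y_j:=(X_i)_{(j-1)r<i\le\min(jr,n)},\qquad 1\le j\le m:=\lceil n/r\rceil .
\]
Let $W_j=f_j(Y_j)$, where the $f_j$ are measurable maps into a finite-dimensional normed space, $\|f_j\|\le b$ and $EW_j=0$. Let $W_1^*,\dots,W_m^*$ be independent with $W_j^*\stackrel d=W_j$, and put
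\[
T:=\sum_{j=1}^mW_j,\qquad T^*:=\sum_{j=1}^mW_j^* .
\]

\begin{theorem}\label{comp}
Suppose (B1) and (B2') hold. Let $\Phi$ be a positive convex function with $|\log\Phi(x)-\log\Phi(y)|\le t\|x-y\|$, where $256\,t\,b\,\Lambda_n\le r$. Then
\begin{equation}\label{main}
E\Phi(T)\le\exp\Big(A\frac nr\,e^{-\psi(r)/2}\Big)\,E\Phi(4T^*).
\end{equation}
If the $W_j$ are real and $\Phi(x)=e^{\pm tx}$, then (B2') may be replaced by (B2).
\end{theorem}

The theorem takes its simplest form if the blocks are long enough for

\medskip\noindent
{\bf (B3)}\quad $r\ge\Lambda_n$ and $\psi(r)\ge2\log(An)$.

\medskip\noindent
Then $E\Phi(T)\le e\,E\Phi(4T^*)$ for all $t\le1/(256b)$. Up to the constant, this is the range of $t$ used in Bernstein-type inequalities for independent summands bounded by $b$.

\begin{remark}
(i) Under (B1), condition (B3) holds whenever
\begin{equation}\label{rn}
r\ge r_n:=\big\lceil1+2\gamma^{-1}\log(eAn)\big\rceil .
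\end{equation}

(ii) At geometric rates, the usual coupling of blocks of length $r$ adds an error of order $(n/r)e^{-\gamma r}$ to every probability. For $r$ of order $\log n$ this error is only polynomially small, and no choice of $r$ bounds $P\{S_n\ge\eps n\}$ by less than $e^{-C\sqrt n}$. The error in \eqref{main} is multiplicative. \hfill$\Box$
\end{remark}

\subsection{Sequences with long clusters}

\begin{theorem}\label{lower}
Suppose (B1) holds. There is a stationary $\{0,1\}$-valued sequence with $P\{X_1=1\}=1/2$ and pairwise independent terms such that $\beta(k)\le e^{-\psi(k)}$ for all $k\ge1$ and
\begin{equation}\label{run}
P\{X_1=\dots=X_n=1\}\ge\exp(-Cn/\Lambda_n),\qquad n\ge1 .
\end{equation}
The constant $C$ depends only on $\gamma$.
\end{theorem}

\begin{remark}
Suppose that for this sequence $Ee^{tT}\le e\,Ee^{4tT^*}$ holds for $t=1/(256b)$, where the $W_j$ are the centered block sums and $b=r/2$. The proof of Corollary \ref{bern} below then bounds the probability in \eqref{run} by $\exp(1-n/(512r))$, so that $r\ge c\Lambda_n$. Thus the requirement $r\ge\Lambda_n$ in (B3) is necessary up to a constant. \hfill$\Box$
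\end{remark}

\section{Bernstein and Talagrand inequalities}

Theorem \ref{comp} transfers bounds on exponential moments from independent to mixing blocks. We record three cases. Write
\[
h(x):=\min\Big(\frac{x^2}{64V},\ \frac{x}{512\,b}\Big),\qquad x>0,
\]
where $V$ is specified in each case.

\begin{corollary}\label{bern}
Suppose (B1) and (B3) hold.
\begin{enumerate}
\item[(i)] If (B2) holds, the $W_j$ are real and $V=\sum_j\Var W_j$, then
\[
P\{T\ge x\}\le e^{1-h(x)} .
\]
\item[(ii)] Suppose (B2') holds. For each $f$ in a countable set $\FF$, let $W_j(f)$ be centered real functionals of $Y_j$ which are bounded by $b$. Put $Z=\sup_f|\sum_jW_j(f)|$ and $V=\sup_f\sum_j\Var W_j(f)$, and let $Z^*$ be the same supremum for independent blocks. Then
\[
P\{Z\ge5EZ^*+x\}\le e^{1-h(x)} .
\]
\item[(iii)] If (B2') holds, the $W_j$ are Hermitian $d\times d$ matrices with operator norm at most $b$, and $V=\|\sum_jEW_j^2\|$, then
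\[
P\{\lambda_{\max}(T)\ge x\}\le d\,e^{1-h(x)} .
\]
\end{enumerate}
\end{corollary}

\begin{example}[\emph{Partial sums}]
Let the $X_i$ be real and centered, with $|X_i|\le M$ and $\alpha(k)\le Ae^{-\gamma k}$. Take the $W_j$ to be the sums over blocks of the length $r_n$ in \eqref{rn}. Then $b=Mr_n$ and $V\le nv^2$, so
\[
P\{S_n\ge x\}\le\exp\Big(1-\min\Big(\frac{x^2}{64\,nv^2},\ \frac{x}{512\,Mr_n}\Big)\Big).
\]
This replaces $\log^2n$ in \eqref{mpr2} by $\log n$. For matrices of bounded norm, part (iii) improves the inequality of Banna et al.\ (2016) in the same way. By Theorem \ref{lower} with $x=n/2$, the factor $\log n$ cannot be replaced by one of smaller order. \hfill$\Box$
\end{example}

\begin{example}[\emph{Cluster functionals}]
In the setting of Drees and Rootz\'en (2010), the $X_i$ form a stationary row of a triangular array, and $v_n=P\{X_1\ne0\}$ is small. The class $\FF$ consists of functionals which vanish on blocks of zeros, and
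\[
Z_n(f)=(nv_n)^{-1/2}\sum_{j\le n/r}\big(f(Y_j)-Ef(Y_j)\big).
\]
Suppose $\FF$ is countable and bounded by $M$, and that (B1), (B2') and (B3) hold. Since $P\{Y_1\neq0\}\le rv_n$, we have $V\le M^2nv_n$, and we may take $b=2M$. Hence, with $Z_n^*$ the process for independent blocks,
\[
P\Big\{\sup_\FF|Z_n|\ge5E\sup_\FF|Z_n^*|+x\Big\}\le\exp\Big(1-\min\Big(\frac{x^2}{64M^2},\ \frac{x\sqrt{nv_n}}{1024M}\Big)\Big).
\]
No logarithm appears. The bound is of the same form as for $nv_n$ independent clusters. \hfill$\Box$
\end{example}

If the variance is replaced by its crude bound, then only $\Lambda_n$ remains.

\begin{corollary}\label{hoef}
Suppose (B1) and (B2) hold and that the $X_i$ are real and centered with $|X_i|\le M$. Then, with $c$ depending only on $A$ and $\gamma$,
\[
P\{S_n\ge x\}\le\exp\Big(-c\min\Big(\frac{x^2}{nM^2},\ \frac{x}{M\Lambda_n}\Big)\Big),\qquad x>0 .
\]
\end{corollary}

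Together with Theorem \ref{lower}, this shows that the largest possible probability of a deviation of order $n$ is $\exp(-\Theta(n/\Lambda_n))$, for every rate which satisfies (B1). Rates slower than geometric are not considered here; for these see Merlev\`ede, Peligrad and Rio (2011).

\section{Large and moderate deviations}

In this section all sequences are stationary. Let $\hat P_n=n^{-1}\sum_{i\le n}\delta_{X_i}$. The $\tau$-topology on probability measures is the one generated by the integrals of bounded measurable functions, and large deviation bounds refer to sets in the $\sigma$-field generated by these integrals. The next result does not assume (B1).

\begin{theorem}\label{ldp}
For a nondecreasing function $\psi:\mathbb N\to(0,\infty)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_k1/\psi(k)<\infty$.
\item[(ii)] For every sequence with $\alpha(k)=O(e^{-\psi(k)})$, the measures $\hat P_n$ satisfy the large deviation principle in the $\tau$-topology, with a good rate function which vanishes only at the law of $X_1$.
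\item[(iii)] For every bounded, centered real sequence with $\alpha(k)=O(e^{-\psi(k)})$ there is $c>0$ such that $P\{S_n\ge x\}\le e^{-cx^2/n}$ for all $n$ and $x>0$.
\item[(iv)] For every $\{0,1\}$-valued sequence with $P\{X_1=1\}=1/2$ and $\beta(k)\le e^{-\psi(k)}$, the probability $P\{X_1=\dots=X_n=1\}$ decays exponentially in $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
For large $k$, the rate $\psi(k)=k\log k\,(\log\log k)^{1+\delta}$ is thus sufficient, while $\psi(k)=k\log k\,\log\log k$ is not. When (i) fails, what we disprove is exponential decay, and with it the existence of a nondegenerate rate function. We do not decide whether a large deviation principle with a degenerate rate function can also fail when $\psi(k)/k\to\infty$. \hfill$\Box$
\end{remark}

For geometric mixing, Merlev\`ede et al.\ (2009) obtained Gaussian logarithmic asymptotics for deviations of size $o(n/(\log n\,\log\log n))$. The zone in fact extends to $o(n/\log n)$, and ends there.

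\begin{corollary}\label{mdp}
Suppose (B1) holds and $x_n/\sqrt n\to\infty$.
\begin{enumerate}
\item[(i)] Let $(X_i)$ be real, bounded and centered, with (B2) and $\sigma^2:=\sum_{k\in\mathbb Z}\Cov(X_0,X_k)>0$. If $x_n\Lambda_n/n\to0$, then
\[
\log P\{S_n\ge x_n\}\sim-\frac{x_n^2}{2n\sigma^2}.
\]
\item[(ii)] There is a centered $\{-1,1\}$-valued sequence with (B2') and $\sigma^2=1$ such that $\log P\{S_n\ge x_n\}=o(x_n^2/n)$ whenever $x_n\Lambda_n/n\to\infty$ and $x_n\le n/4$.
\end{enumerate}
\end{corollary}

\begin{example}[\emph{The longest cluster of exceedances}]
Let $X_i$ indicate whether a geometrically $\alpha$-mixing time series exceeds a fixed threshold, with $P\{X_1=1\}<1$. Let $L_n$ be the longest run of exceedances up to time $n$. By Corollary \ref{hoef}, a given window of length $N$ is a run with probability at most $e^{-cN/\log N}$. Hence $L_n\le C\log n\,\log\log n$ with probability tending to one.

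This order is attained by the sequence of Theorem \ref{lower} with $\psi(k)=k$. Indeed, for $N=\lfloor c\log n\,\log\log n\rfloor$ and $c$ small, each window is a run with probability at least $n^{-1/2}$. There are $\lfloor n/(2N)\rfloor$ windows at mutual distance at least $N$, and their joint law is within $n\beta(N)\to0$ of the product law. So $P\{L_n\ge N\}\to1$, whereas $L_n$ is of order $\log n$ for independent observations. \hfill$\Box$
\end{example}

\section{Proofs}

We begin with the blocking lemma on which all upper bounds rest, and prove Theorem \ref{comp} and the results of Section 3. We then construct the sequence of Theorem \ref{lower}, and finally prove the results of Section 4.

All intervals below are intervals of integers. Let $\ell$ and $q$ be positive integers such that $\ell$ divides $q$ and $q\le2n$, and let $\theta>0$. We call the intervals $((i-1)\ell,i\ell]$ \emph{units}. Let $J$ be the least $j\ge0$ with $q2^j\ge n$, so that $q2^J\le2n$. Independently of $(X_i)$, choose $\tau$ uniformly among the multiples of $\ell$ in $[0,q2^J)$. For $0\le j\le J$, the \emph{$j$-cells} are the intervals $(\tau+iq2^j,\ \tau+(i+1)q2^j]$, $i\in\mathbb Z$.

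Let $\ell_j$ be the least positive multiple of $\ell$ such that
\begin{equation}\label{gap}
\psi(\ell_j)\ge4\theta q2^j .
\end{equation}
For each $j\le J$, delete the first $\ell_j$ points of every $j$-cell (all of them, if the cell is shorter). Let $\KK$ be the set of points of $[1,n]$ which remain. The nonempty intersections of $\KK$ with the $0$-cells are intervals, which we call \emph{leaves}. For fixed $\tau$, let $X^*=(X_i^*)_{i\in\KK}$ have the same law as $X=(X_i)_{i\in\KK}$ on each leaf, with different leaves independent.

\begin{lemma}\label{block}
Suppose (B1) holds.
\begin{enumerate}
\item[(i)] The probability $\eps=P\{i\notin\KK\}$ is the same for all $i\in[1,n]$, and
\begin{equation}\label{loss}
\eps\le\frac\ell q+\sum_{k:\ \psi(k)<8\theta n}\min\Big(\frac2q,\frac{8\theta}{\psi(k)}\Big).
\end{equation}
If $8\theta\Lambda_n\le1$, then $\eps\le\ell/q+8\theta\Lambda_n$.
\item[(ii)] Fix $\tau$. Let $H$ be a positive measurable function of the variables in $\KK$, such that changing the variables in one unit changes $\log H$ by at most $\theta\ell$. Under (B2'),
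\[
|\log EH(X)-\log EH(X^*)|\le A\lceil n/q\rceil e^{-\psi(\ell)/2}.
\]
The same holds under (B2) if $H$ is a product of positive functions of single leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The deleted set is a periodic union of units, translated uniformly. So $\eps$ is its density. The first unit of a $j$-cell is also the first unit of a $0$-cell, and by minimality $\ell_j-\ell\le\#\{k:\psi(k)<4\theta q2^j\}$. Hence
\[
\eps\le\frac\ell q+\sum_{k\ge1}\ \sum_{0\le j\le J:\ q2^j>\psi(k)/(4\theta)}\frac1{q2^j}.
\]
The inner sum is at most $\min(2/q,8\theta/\psi(k))$, and it is empty unless $\psi(k)<8\theta n$. This proves \eqref{loss}. If $8\theta\Lambda_n\le1$, then $\psi(n)\ge n/\Lambda_n\ge8\theta n$, so only $k<n$ contribute.

(ii) The interval $[1,n]$ is covered by two adjacent $J$-cells. We first make these independent, then the two halves of each of them, and so on down to the $0$-cells.

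A typical step concerns two adjacent $j$-cells. Their variables have the original joint law and are independent of all the others, and we replace this law by the product of its two marginals. The two groups of variables are separated by at least $\ell_j$ deleted points, and they occupy at most $2q2^j/\ell$ units. Fix the values of all other variables, and take suprema and infima over the two cells. Then $\sup H\le e^{2\theta q2^j}\inf H$. By \eqref{gap}, the step changes the conditional expectation of $H$ by at most
\[
\beta(\ell_j)\sup H\le Ae^{-\psi(\ell_j)+2\theta q2^j}\inf H\le Ae^{-\psi(\ell)/2}\inf H .
\]
Both conditional expectations are at least $\inf H$. Therefore $\log EH$ changes by at most $Ae^{-\psi(\ell)/2}$. Only steps in which both cells meet $\KK$ have any effect. Their number is less than the number of leaves, and so at most $\lceil n/q\rceil$.

In the product case, let $U$ and $U'$ be the products of the factors which belong to the two cells. Writing $U=\int_0^\infty1_{\{U>u\}}\,du$, and likewise for $U'$, gives $|\Cov(U,U')|\le\alpha(\ell_j)\sup U\sup U'$. The same computation then applies.
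\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Since $T^*$ is centered and $\Phi$ is convex, the function $u\mapsto E\Phi(uT^*)$ is convex with a minimum at $0$. It is therefore nondecreasing on $[0,\infty)$. This settles the case $r\ge n$, in which there is a single block.

For $r<n$ we use Lemma \ref{block} with $\ell=r$, $q=2r$ and $\theta=8tb/r$. The leaves are then single blocks. Since $8\theta\Lambda_n\le1/4$, each block belongs to $\KK$ with the same probability $p=1-\eps\ge1/4$. Let $T_\KK$ and $T^*_\KK$ be the sums of the $W_j$ and of the $W_j^*$ over the blocks in $\KK$, and let $E_\tau$ denote the average over $\tau$. Then $T=E_\tau(T_\KK/p)$, and convexity gives
\[
E\Phi(T)\le E_\tau E\Phi(T_\KK/p).
\]
Changing one block changes $\log\Phi(T_\KK/p)$ by at most $2tb/p\le\theta\ell$. As $\lceil n/(2r)\rceil\le n/r$, Lemma \ref{block} (ii) yields
\[
E\Phi(T_\KK/p)\le\exp\Big(A\frac nr\,e^{-\psi(r)/2}\Big)E\Phi(T^*_\KK/p).
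\]
Finally, $T^*_\KK$ is a conditional expectation of $T^*$. Hence $E\Phi(T_\KK^*/p)\le E\Phi(T^*/p)\le E\Phi(4T^*)$. If $\Phi(x)=e^{\pm tx}$, then $\Phi(T_\KK/p)$ is a product over the leaves, so (B2) suffices.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bern}]
Take $t=\min(x/(32V),1/(256b))$, so that $-tx+16t^2V\le-tx/2=-h(x)$.

(i) Since $e^u\le1+u+u^2$ for $|u|\le1$, we have $Ee^{4tT^*}\le e^{16t^2V}$. Now apply Theorem \ref{comp} and Markov's inequality.

(ii) By monotone convergence we may assume that $\FF$ is finite. We use $\mathbb R^\FF$ with the maximum norm and $\Phi(y)=e^{t\|y\|}$. For suprema of sums of independent centered variables bounded by $b$, Theorem 1.1 of Klein and Rio (2005) implies
\[
\log Ee^{uZ^*}\le uEZ^*+u^2(V+2bEZ^*),\qquad0\le u\le1/(10b).
\]
For $u=4t$ the right-hand side is at most $5tEZ^*+16t^2V$, and we conclude as before.

(iii) Use $\Phi=\exp(t\lambda_{\max})$ and the bound $E\exp(u\lambda_{\max}(T^*))\le d\,e^{u^2V}$ for $0\le u\le1/b$, which underlies the matrix Bernstein inequality (Tropp, 2012, Section 6).
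\end{proof}

\begin{proof}[Proof of Corollary \ref{hoef}]
Let $0<|t|\le1/(256M\Lambda_n)$. We apply Theorem \ref{comp} to the block sums, with $r=\lfloor1/(4|t|M)\rfloor$ and $b=rM$. Then $4|t|b\le1$ and $r\ge1/(8|t|M)$. By (B1), $A(n/r)e^{-\psi(r)/2}\le Cnr^{-3}$. Hence
\begin{equation}\label{lap}
\log Ee^{tS_n}\le16t^2\sum_{i,j\le n}|\Cov(X_i,X_j)|+Cn|tM|^3 .
\end{equation}
Since $|\Cov(X_i,X_j)|\le4M^2\alpha(|i-j|)$ for $i\ne j$, the right-hand side is at most $Cnt^2M^2$. Markov's inequality and optimization over $t$ complete the proof.
\end{proof}

We turn to Theorem \ref{lower}. Multiplying $\psi$ by $\max(1,1/\gamma)$ changes $\Lambda_n$ by a bounded factor, so we assume that $\psi(k)\ge k$. Let $g_0$ be a large integer, and for $k\ge1$ put
\[
g_k=4^kg_0,\qquad\psi_k=\psi(2g_k),\qquad d_k=g_k/\psi_k\le1/2 .
\]
Call the level $k$ \emph{active} if $\psi_k\le g_k^2$. Let $\rho_0=2$. Define $\rho_k$ by $1/\rho_k=1/\rho_{k-1}+d_k/100$ if $k$ is active, and by $\rho_k=\rho_{k-1}$ otherwise. For active $k$ let
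\[
s_k=\Big\lceil\frac8{\rho_kd_k}\Big\rceil,\qquad n_k=s_kg_k,\qquad w_k=2e^{-\rho_kn_k},\qquad G_k=(\rho_{k-1}-\rho_k)n_k .
\]
Sums over levels will run over active levels only. Put $\Gamma_k=\sum_{i\le k}G_i$.

For $k\ge1$ we have $\max(1/k,\rho_{k-1}/2)\le\rho_k\le2$, so that $\rho_kd_k\le1$. For active $k$ it follows that
\[
s_k\ge8,\qquad8\psi_k\le\rho_kn_k\le9\psi_k,\qquad n_k\le9kg_k^2,
\]
and that $G_k=\rho_{k-1}\rho_kd_kn_k/100\le0.09\,\rho_{k-1}g_k$. Since $\rho_{k-1}g_k$ at least doubles from one level to the next,
\begin{equation}\label{Gamma}
\Gamma_k\le\rho_{k-1}g_k/4,\qquad k\ge1 .
\end{equation}
Put $\eps_k=32e^{-\rho_{k-1}g_k/2}$. We fix $g_0$, independently of $\psi$, so large that
\begin{equation}\label{choice}
\sum_kn_k\eps_k\le\frac18,\qquad2n_k2^{s_k}w_k\le2^{-k}e^{-\psi_k}\quad\text{for all active }k .
\end{equation}
The first requirement can be met because $n_k\eps_k\le288kg_k^2e^{-g_k/(2k)}$. For the second, note that $s_k=n_k/g_k\le\rho_kn_k/2$. Thus its left-hand side is at most $36kg_k^2e^{-4\psi_k}$, and $\psi_k\ge2g_k$.

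For signed measures $\mu$ and $\mu'$ on binary words of given lengths, let $\mu\mu'$ be their product, viewed as a measure on the concatenated words. Write $1^n$ for the word of $n$ ones. Let $Q_0$ be the unit mass at the empty word and $Q_1$ the uniform law on $\{0,1\}$. Define signed measures $Q_n$ on $\{0,1\}^n$ recursively by
\begin{equation}\label{rec}
Q_n=Q_{n-1}Q_1+\sum_{k:\ n_k\le n}Q_{n-n_k}\eta_k,\qquad
\eta_k=w_k\big(\delta_{1^{g_k}}-\delta_0Q_{g_k-1}\big)^{s_k}.
\end{equation}
By induction, each $Q_n$ has total mass $1$, and each of the $s_k$ factors of $\eta_k$ has total mass $0$.

Iterating \eqref{rec} writes $Q_n$ as a sum over all tilings of $[1,n]$ by single sites, which carry $Q_1$, and by \emph{clusters} of length $n_k$, which carry $\eta_k$. A cluster of level $k$ consists of $s_k$ \emph{segments} of length $g_k$, and its contribution vanishes if any one segment is summed out. Sorting the tilings by what happens between the sites $a$ and $a+1$ gives, for $0<a<n$,
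\begin{equation}\label{cut}
Q_n=Q_aQ_{n-a}+\sum_k\ \sum_{\substack{0\le i\le n-n_k\\ i<a<i+n_k}}Q_i\,\eta_k\,Q_{n-n_k-i}.
\end{equation}

\begin{lemma}\label{pos}
For every $n\ge0$, $Q_n$ is a probability measure, and
\begin{enumerate}
\item[(a)] $Q_n\ge\frac12Q_aQ_{n-a}$ for $0\le a\le n$;
\item[(b)] $Q_n(1^n)\ge w_k$ if $n=n_k$;
\item[(c)] $Q_n(1^n)\ge\exp(-\rho_kn-\Gamma_k)$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. The cases $n\le1$ are clear, since $\rho_k+\Gamma_k\ge\rho_0$. Let $n\ge2$ and assume the lemma for all smaller lengths. For $2\le N\le n$ put $R_N(x)=\max_{0<a<N}(Q_aQ_{N-a})(x)$.

We first show that
\begin{equation}\label{neg}
\eta_k\ge-\eps_kR_{n_k}\qquad\text{if }n_k\le n .
\end{equation}
Suppose $\eta_k(x)<0$. Then some number $j\ge1$ of the segments of $x$ have the form $0y_1,\dots,0y_j$, the other segments consist of ones, and
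\[
|\eta_k(x)|=w_k\prod_{i\le j}Q_{g_k-1}(y_i).
\]
Cut $x$ into the $j$ leading zeros, the $j$ words $y_i$, and at most $j+1$ runs of ones of total length $n_k-jg_k$. We apply (c) with index $k-1$ to the runs, and use (a) at most $3j$ times to join the pieces into two. This gives
\[
R_{n_k}(x)\ge16^{-j}\exp\big(-\rho_{k-1}(n_k-jg_k)-(j+1)\Gamma_{k-1}\big)\prod_{i\le j}Q_{g_k-1}(y_i).
\]
By \eqref{Gamma}, $G_k+(j+1)\Gamma_{k-1}\le2j\Gamma_k\le j\rho_{k-1}g_k/2$. Hence
\[
|\eta_k(x)|\le2\cdot16^j\,e^{-j\rho_{k-1}g_k/2}R_{n_k}(x)\le\eps_k^{\,j}R_{n_k}(x),
\]
which proves \eqref{neg}.

Next, each term of level $k$ in the double sum in \eqref{cut} is at least $-4\eps_kR_n$. For $n_k=n$ this follows from \eqref{neg}. For $n_k<n$, \eqref{neg} and (a) give $\eta_k\ge-2\eps_kQ_{n_k}$, and one more use of (a) gives $Q_iQ_{n_k}Q_{n-n_k-i}\le2R_n$.

Given $x$, choose in \eqref{cut} a value of $a$ at which $R_n(x)$ is attained. There are fewer than $n_k$ terms of level $k$, so by \eqref{choice}
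\[
Q_n(x)\ge\Big(1-4\sum_kn_k\eps_k\Big)R_n(x)\ge\tfrac12R_n(x).
\]
This proves nonnegativity and (a). If $n=n_k$ and $x=1^n$, then one of the terms equals $\eta_k(1^n)=w_k$, and (b) follows in the same way.

We prove (c) by induction on $k$. For $k=0$, (a) gives $Q_n(1^n)\ge4^{-n}\ge e^{-2n}$. For inactive $k$ there is nothing to prove. If $k$ is active and $n<n_k$, then $\rho_{k-1}n\le\rho_kn+G_k$, and we use the bound for $k-1$. If $n\ge n_k$, then (a) and (b) give
\[
Q_n(1^n)\ge e^{-\rho_kn_k}\,Q_{n-n_k}(1^{n-n_k}),
\]
and we use (c) for the length $n-n_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $I\subset I'$ be finite intervals. Place the measure $Q_{|I'|}$ on $I'$ and consider its marginal on $I$. A tiling contributes only if every segment of every cluster meets $I$. Such clusters have $g_k\le|I|$ and lie within distance $|I|$ of $I$. Hence the marginal does not depend on $I'$ once $I'$ contains this neighbourhood. These marginals are consistent and invariant under translation, and so they define a stationary sequence $(X_i)$.

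Two sites cannot meet all segments of a cluster. The $X_i$ are therefore pairwise independent and uniform. Two applications of Lemma \ref{pos} (a), followed by summation over the sites outside $[1,n]$, give
\begin{equation}\label{marg}
P\{(X_1,\dots,X_n)=x\}\ge\tfrac14Q_n(x).
\end{equation}

To bound $\beta(u)$, consider finitely many sites in $(-\infty,0]$ and finitely many in $[u,\infty)$. Take $I'$ large, and apply \eqref{cut} with the cut between the sites $a=\lfloor u/2\rfloor$ and $a+1$. If $2g_k\le u$, then a cluster of level $k$ which crosses the cut has a segment inside $[1,u-1]$, namely the one which contains $a$. Such terms vanish when the sites in $[1,u-1]$ are summed out.

Every other term of level $k$ has total variation norm $2^{s_k}w_k$, since the $Q_i$ are probability measures. Thus the joint law of the two groups is within distance $\frac12\sum_{2g_k>u}n_k2^{s_k}w_k$ of a product law. It is then within three times this distance of the product of its own marginals. Letting the groups grow and using \eqref{choice}, we obtain
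\[
\beta(u)\le\sum_{k:\ 2g_k>u}2^{-k}e^{-\psi(2g_k)}\le e^{-\psi(u)}.
\]

It remains to prove \eqref{run}. Let $g_k\le n<g_{k+1}$ with $k\ge1$. By \eqref{Gamma}, $\Gamma_k\le\rho_kn$, so Lemma \ref{pos} (c) gives $Q_n(1^n)\ge e^{-2\rho_kn}$. For each $i$, the terms $1/\psi(j)$ with $2g_i<j\le2g_{i+1}$ add up to at most $6d_i$. For inactive $i$ we have $d_i<1/g_i$, which is summable. Hence
\[
\Lambda_n\le C+6\sum_{i\le k}d_i\le C'/\rho_k .
\]
For $n<g_1$ we have $Q_n(1^n)\ge4^{-n}$ and $\Lambda_n\le C$. In all cases, therefore,
\begin{equation}\label{Qrun}
Q_n(1^n)\ge\exp(-Cn/\Lambda_n).
\end{equation}
Since $n/\Lambda_n\ge1/2$, \eqref{run} follows from \eqref{marg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ldp}]
Clearly each of (ii) and (iii) implies (iv).

Suppose (i) fails, and put $\tilde\psi(k)=\max(\psi(k),k)$. By Cauchy's condensation test $\sum_j2^j/\psi(2^j)=\infty$. Hence $\sum_j\min(2^j/\psi(2^j),1)=\infty$, and so $\sum_k1/\tilde\psi(k)=\infty$. Theorem \ref{lower}, applied to $\tilde\psi$, shows that (iv) fails.

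Now assume (i). Then $k/\psi(k)\le\Lambda_k$ is bounded, so (B1) holds. Corollary \ref{hoef} gives (iii), because only $x\le nM$ matters.

To prove (ii), we use Lemma \ref{block} with $q=\ell^2$ and fixed $\theta$. By \eqref{loss} and dominated convergence, $\eps\le\bar\eps_\ell$, where $\bar\eps_\ell$ does not depend on $n$ and tends to $0$ as $\ell\to\infty$. We fix a value of $\tau$ for which at most $\bar\eps_\ell n$ points of $[1,n]$ are deleted.

Let $f$ be a bounded measurable map into $\mathbb R^d$, and let $F$ be concave and Lipschitz on a closed ball which contains its range. For finite $I$ put
\[
U_I=|I|\,F\Big(|I|^{-1}\sum_{i\in I}f(X_i)\Big),\qquad U_\emptyset=0,
\]
and let $a_n=\log E\exp U_{[1,n]}$. By concavity, $U$ is superadditive over disjoint sets. There is a $\theta$ such that adding, removing or changing one variable changes $U_I$ by at most $\theta$. In particular $|a_{n+1}-a_n|\le\theta$. With sums over the leaves $I$, we have $U_{[1,n]}\ge\sum_IU_I-\theta\bar\eps_\ell n$, so Lemma \ref{block} (ii) yields
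\[
a_n\ge\sum_Ia_{|I|}-\theta\bar\eps_\ell n-A\lceil n/q\rceil .
\]
Now $a_{|I|}\ge a_q-\theta(q-|I|)$, also for $I=\emptyset$. Summing this over all $0$-cells which meet $[1,n]$, we find
\[
\liminf_{n\to\infty}\frac{a_n}n\ge\frac{a_q}q-2\theta\bar\eps_\ell-\frac Aq .
\]
As $(a_n)$ has bounded increments, $\limsup a_n/n$ is attained along the squares $q=\ell^2$. Hence $a_n/n$ converges.

We now use Bryc's theorem (Dembo and Zeitouni, 1998, Theorems 4.4.2 and 4.4.10). It states that laws $\mu_n$ on a compact metric space satisfy the large deviation principle if $n^{-1}\log\int e^{nF}d\mu_n$ converges for all $F$ in a suitable class of continuous functions. The class must contain the constants, be closed under finite minima, and take arbitrary prescribed values at any two points. The concave Lipschitz functions form such a class. So $\int f\,d\hat P_n$ satisfies the principle for every $f$ as above.

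Large deviation principles with good rate functions pass to projective limits (ibid., Theorem 4.6.1). Thus $\hat P_n$ satisfies the principle, with a good rate function $\mathcal I$, in the space of finitely additive probability measures. It remains to check that $\mathcal I(\nu)<\infty$ forces $\nu$ to be countably additive.

Let $D$ be measurable and $u>0$. We apply Lemma \ref{block} as above, with $\theta=u$. Each leaf satisfies $E\exp(u\sum_{i\in I}1_D(X_i))\le1+qe^{uq}P\{X_1\in D\}$. Together with the large deviation lower bound, this gives
\[
u\nu(D)-\mathcal I(\nu)\le\limsup_{n\to\infty}\frac1n\log Ee^{un\hat P_n(D)}\le u\bar\eps_\ell+\frac Aq+e^{uq}P\{X_1\in D\}.
\]
Let $D$ decrease to $\emptyset$ along a sequence, then let $\ell\to\infty$, and then $u\to\infty$. This shows that $\nu(D)\to0$, as required. Finally, (iii) applied to the centered indicators of sets shows that $\mathcal I$ is positive except at the law of $X_1$.
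\end{proof}

\begin{proof}[Proof of Corollary \ref{mdp}]
(i) Let $|X_i|\le M$. Fix $u\ne0$ and put $t=ux_n/n$. Then $|t|\Lambda_n\to0$ and $nt^2\to\infty$. By the G\"artner--Ellis theorem it suffices to show that
\begin{equation}\label{GE}
\log Ee^{tS_n}=(\sigma^2/2+o(1))\,nt^2 .
\end{equation}
We use Lemma \ref{block} with $\ell=\lceil|t|^{-1/4}\rceil$, $q=\ell^2$ and $\theta=4|t|M$. Then $\eps\le1/\ell+8\theta\Lambda_n\to0$, so we can fix $\tau$ such that only $o(n)$ points are deleted. Write $S_I=\sum_{i\in I}X_i$.

Let $0<a\le2$. Since $q|t|\to0$, we have, uniformly over the leaves $I$,
\[
\log Ee^{atS_I}=\tfrac12a^2t^2\,(1+o(1))\Var S_I,\qquad\Var S_I=\sigma^2|I|+O(1).
\]
There are $o(n)$ leaves, and the error in Lemma \ref{block} (ii) is $O(ne^{-\gamma\ell/2})=o(nt^2)$. Hence
\[
\log Ee^{atS_\KK}=(a^2\sigma^2/2+o(1))\,nt^2 .
\]
Next, apply \eqref{lap} to the variables $X_i1_{\{i\notin\KK\}}$. Only $o(n)$ of them are nonzero, so $\log Ee^{a't(S_n-S_\KK)}=o(nt^2)$ for every fixed real $a'$. For $1<a\le2$, H\"older's inequality now gives
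\[
a\log Ee^{tS_\KK/a}-o(nt^2)\le\log Ee^{tS_n}\le a^{-1}\log Ee^{atS_\KK}+o(nt^2).
\]
Letting $a\downarrow1$ proves \eqref{GE}.

(ii) Take the sequence of Theorem \ref{lower} and replace $X_i$ by $2X_i-1$. By pairwise independence $\Var S_n=n$. Let $N=2\lceil x_n\rceil$. The event $\{S_n\ge x_n\}$ occurs if the first $N$ terms equal $1$ and the remaining terms have sum at least $-x_n$. By \eqref{marg} and Chebyshev's inequality, the latter condition has $Q_{n-N}$-probability at least $1-4n/x_n^2\ge1/2$ for large $n$. Thus \eqref{marg}, Lemma \ref{pos} (a) and \eqref{Qrun} give
\[
P\{S_n\ge x_n\}\ge\tfrac1{16}\exp(-CN/\Lambda_N).
\]
The assumptions imply that $\Lambda_n\to\infty$ and that $n/N\le\Lambda_n$ for large $n$. By (B1), $\Lambda_n-\Lambda_N\le\gamma^{-1}\log(n/N)=o(\Lambda_n)$. Therefore $N/\Lambda_N=O(x_n/\Lambda_n)=o(x_n^2/n)$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.3em\itemindent=-1.3em\itemsep=0.4ex}
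\item Aaronson, J., Gilat, D., Keane, M., and de Valk, V. (1989). An algebraic construction of a class of one-dependent processes. \emph{Ann.\ Probab.} {\bf 17}, 128--143.
\item Adamczak, R. (2008). A tail inequality for suprema of unbounded empirical processes with applications to Markov chains. \emph{Electron.\ J.\ Probab.} {\bf 13}, 1000--1034.
\item Banna, M., Merlev\`ede, F., and Youssef, P. (2016). Bernstein-type inequality for a class of dependent random matrices. \emph{Random Matrices Theory Appl.} {\bf 5}, 1650006.
\item Bradley, R.C., and Pruss, A.R. (2009). A strictly stationary, $N$-tuplewise independent counterexample to the central limit theorem. \emph{Stochastic Process.\ Appl.} {\bf 119}, 3300--3318.
\item Bryc, W., and Dembo, A. (1996). Large deviations and strong mixing. \emph{Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} {\bf 32}, 549--569.
\item Dedecker, J., and Gou\"ezel, S. (2015). Subgaussian concentration inequalities for geometrically ergodic Markov chains. \emph{Electron.\ Commun.\ Probab.} {\bf 20}, no.\ 64.
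\item Dembo, A., and Zeitouni, O. (1998). \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer.
\item Drees, H., and Rootz\'en, H. (2010). Limit theorems for empirical processes of cluster functionals. \emph{Ann.\ Statist.} {\bf 38}, 2145--2186.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J.\ Amer.\ Statist.\ Assoc.} {\bf 58}, 13--30.
\item Janson, S. (2004). Large deviations for sums of partly dependent random variables. \emph{Random Structures Algorithms} {\bf 24}, 234--248.
\item Klein, T., and Rio, E. (2005). Concentration around the mean for maxima of empirical processes. \emph{Ann.\ Probab.} {\bf 33}, 1060--1077.
\item Merlev\`ede, F., Peligrad, M., and Rio, E. (2009). Bernstein inequality and moderate deviations under strong mixing conditions. In \emph{High Dimensional Probability V}, IMS Collections {\bf 5}, 273--292.
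\item Merlev\`ede, F., Peligrad, M., and Rio, E. (2011). A Bernstein type inequality and moderate deviations for weakly dependent sequences. \emph{Probab.\ Theory Related Fields} {\bf 151}, 435--474.
\item Schonmann, R.H. (1989). Exponential convergence under mixing. \emph{Probab.\ Theory Related Fields} {\bf 81}, 235--238.
\item Scott, A.D., and Sokal, A.D. (2005). The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{J.\ Stat.\ Phys.} {\bf 118}, 1151--1261.
\item Shearer, J.B. (1985). On a problem of Spencer. \emph{Combinatorica} {\bf 5}, 241--245.
\item Tropp, J.A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found.\ Comput.\ Math.} {\bf 12}, 389--434.
\end{list}

\end{document}
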